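\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\s}{\epsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Trace cones of AF C*-algebras via convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moodie and Robert's characterization of the cones of
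lower semicontinuous traces on separable AF C*-algebras. It rests on one
separation theorem for convex sets and makes no use of Cuntz semigroups. The
characterization was originally stated, as the equivalence of four conditions,
for non-metrizable cones as well. We show that it is false in that generality.
We determine exactly which of the implications hold for all cones, and we prove
a corrected characterization that needs no countability assumption.
\end{abstract}

\maketitle

\section{Introduction}
Lazar and Lindenstrauss showed that a metrizable Choquet simplex is the limit of
a sequence of finite dimensional ones (\cite{LL}). Every such simplex occurs as
the tracial state space of an AF C*-algebra (\cite{blackadar,EHS}). Moodie and
Robert (\cite{MR,MRjournal}) took up the corresponding problem for the cone
$T(A)$ of all lower semicontinuous traces $A_+\to[0,\infty]$ on a C*-algebra
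$A$. By \cite{ERS}, this is a compact, locally convex, lattice ordered cone, in
which addition need not be cancellative. In their terminology it is an
\emph{extended Choquet cone} (Definition \ref{defECC}).

Write $\Idem(C)=\{w\in C:2w=w\}$ for the set of idempotents of a cone $C$. As in
\cite{MR}, limits are taken over arbitrary directed sets, so that AF algebras
need not be separable. Consider the following conditions on an extended Choquet
cone $C$:
\begin{enumerate}[\rm (i)]
\item $C\cong T(A)$ for an AF C*-algebra $A$.
\item $C\cong\Hom(G_+,[0,\infty])$ for a dimension group $G$.
\item $C$ is a projective limit of finite powers of $[0,\infty]$.
\item Both of the following hold:
\begin{enumerate}[\rm (a)]
\item the lattice $(\Idem(C),\leq^{\mathrm{op}})$ is algebraic;
\item $\{x\in C:x\leq w\}$ is connected for every $w\in\Idem(C)$.
\end{enumerate}
\end{enumerate}
The main theorem of \cite{MR} asserts that these conditions are equivalent, and
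that countable data suffice when $C$ is metrizable. We prove the following.

\begin{theorem}\label{main}
Let $C$ be an extended Choquet cone.
\begin{enumerate}[\rm (1)]
\item We always have
{\rm (i)}$\Rightarrow${\rm (ii)}$\Leftrightarrow${\rm (iii)}$\Rightarrow${\rm (iv)}.
\item If $C$ is metrizable, then {\rm (i)--(iv)} are equivalent. When they hold,
one can take $A$ separable, $G$ countable, and the projective system indexed by
$\N$.
\item Whether or not $C$ is metrizable, it satisfies {\rm (iv)} if and only if
it is a projective limit of cones $T(A_j)$, with each $A_j$ a separable AF
C*-algebra.
\end{enumerate}
\end{theorem}

Parts (1) and (2) leave out some of what is asserted in \cite[Theorem 1.1]{MR}
for non-metrizable cones. This is unavoidable, because the omitted implications
are false.

\begin{theorem}\label{counter}
There is an extended Choquet cone satisfying {\rm (iv)} but not {\rm (ii)}, and
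there is one satisfying {\rm (ii)} but not {\rm (i)}.
\end{theorem}

The two theorems together decide every implication among (i)--(iv).

The substance of Theorem \ref{main} lies in producing a projective system from
(iv). Moodie and Robert develop a duality between cones and Cuntz semigroups of
lower semicontinuous functions. On the dual side they then prove a triangle
lemma, in the manner of Effros, Handelman, and Shen, by induction on a degree
with four components. We keep the plan of iterating a triangle lemma, but we
work only with the continuous linear functions $C\to[0,\infty]$. Condition (a)
implies that these functions separate suitable pairs of convex sets. The main
new step is to apply this separation to the cone of \emph{matrices} over $C$,
which yields a whole Riesz refinement matrix at once. The triangle lemma then
reduces to an explicit formula. Condition (b) enters once, to cancel a common
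summand, and the duality theory is replaced by separation in $\R^n$.

Apart from the Hahn--Banach theorem, the construction of the projective system
depends on one outside result, the theorem of Lawson and Klee on locally compact
cones, which is also used in \cite{MR}. The translation between (i), (ii), and
(iii) uses the continuity of the functor $T$ and, for
(ii)$\Rightarrow$(iii) only, the Effros--Handelman--Shen theorem. We assume no
result of \cite{MR}, but we owe several ideas to it. These are the passage to a
locally compact cone at a compact idempotent, the extension of functions from
that cone by $\infty$, the subtraction of functions, and the link between
connectedness and cancellation. For the Effros--Handelman--Shen argument in
ordered vector spaces, where, as here, one may divide by scalars, see
\cite{handelman}.

Theorem \ref{counter} reflects two steps of \cite{MR} that break down for large
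cones. First, the proof of \cite[Theorem 6.4]{MR} builds maps $\phi_{G,F}$
indexed by inclusions of finite sets, but does not secure the identities
$\phi_{G,F}\phi_{H,G}=\phi_{H,F}$: the triangle lemma lifts strict inequalities
and not equalities. For a sequence there are no such identities to check.
Second, the proof of (ii)$\Rightarrow$(i) realizes an arbitrary dimension group
by an AF algebra, which is not always possible by the work of Wehrung
(\cite{Wnonmeas,Wurp}). Our second example is a direct consequence of that work.
Our first is constructed from scratch, although the obstruction is in the spirit
of those found for ideal lattices by R\r{u}\v{z}i\v{c}ka and Wehrung
(\cite{ruzicka,Wsr}). Our comments and statement numbers refer to the preprint
\cite{MR}. The abstract of the journal version \cite{MRjournal} already confines
the assertion about AF algebras to metrizable cones, though not the assertion
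about projective limits.

Section \ref{sec:cones} contains the basic facts on cones and the separation
theorem. In Section \ref{sec:traces} we prove part (1) of Theorem \ref{main}.
Section \ref{sec:functions} treats refinement, cancellation, and point
evaluations, and Section \ref{sec:proof} completes the proof of Theorem
\ref{main}. The counterexamples are in Section \ref{sec:counter}, on which
nothing earlier depends.

\section{Extended Choquet cones}\label{sec:cones}

\subsection{Order and idempotents}
A cone is an abelian monoid $C$ with an action of the multiplicative group
$(0,\infty)$ that is additive in each variable. We write $x\leq y$ if $y=x+z$
for some $z\in C$. A map between cones is linear if it preserves sums, scalar
multiples, and $0$. Morphisms of topological cones are continuous linear maps.

\begin{definition}[\cite{MR}]\label{defECC}
An extended Choquet cone is a cone $C$ such that
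\begin{enumerate}[\rm (1)]
\item $\leq$ is a lattice order, and addition distributes over $\wedge$ and
$\vee$;
\item $C$ carries a compact Hausdorff topology, with a basis of open convex
sets, for which both cone operations are jointly continuous.
\end{enumerate}
\end{definition}

From now on $C$ is an extended Choquet cone. For $K\subseteq C$, let $\dn K$ be
the set of elements lying below some element of $K$. We call $K$ hereditary if
$K=\dn K$. The graph of $\leq$ is a continuous image of $C\times C$, so it is
closed. Hence monotone nets converge to their suprema or infima, and $\dn K$ and
$K+C$ are closed and convex whenever $K$ is.

An idempotent $w$ satisfies $tw=w$ for all $t>0$, and $x\leq w$ is equivalent to
$x+w=w$. For $x\in C$, the limit $\s(x)=\lim_{t\to0}tx$ is an idempotent with
$x+\s(x)=x$. The map $\s$ is additive and fixes idempotents. If $x+z=y+z$, then
$nx+z=ny+z$ for all $n\in\N$. Dividing by $n$ and passing to the limit, we get
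\begin{equation}\label{cancelC}
x+z=y+z\quad\Longrightarrow\quad x+\s(z)=y+\s(z).
\end{equation}

Let $K$ be nonempty, closed, and convex. The idempotents in $\dn K$ form a
closed set, which is stable under addition since $v+v'=\frac12v+\frac12v'$. So
there is a largest one, which we denote by $v_K$. Note that $\s(x)\leq v_K$ for
all $x\in K$.

The set $\Idem(C)$ is closed, and stable under $+$ and $\wedge$. An idempotent
$w$ is called \emph{compact} if every decreasing net of idempotents whose limit
is $\leq w$ is eventually $\leq w$. Finite infima of compact idempotents are
compact. Thus condition (a) says that every idempotent is an infimum of compact
idempotents, or equivalently the limit of a decreasing net of them.

\subsection{Continuous linear functions}
Let $\A(C)$ be the cone of continuous linear functions $C\to[0,\infty]$. On
$\A(C)$ the symbol $\leq$ denotes the pointwise order, and we write
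\[
f\lhd g\quad\text{if}\quad f\leq\theta g\ \text{ for some }0<\theta<1 .
\]

\begin{lemma}\label{basic}
Let $f,g\in\A(C)$.
\begin{enumerate}[\rm (1)]
\item The zero set of $f$ is $\dn w_f$ for a compact idempotent $w_f$.
\item If $f$ vanishes wherever $g$ does, then $f\leq Ng$ for some $N\in\N$.
\item If $f\lhd g$, then $g=f+r$ for some $r\in\A(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The zero set is a closed hereditary submonoid, so it has a largest element
$w_f$, which is idempotent. This idempotent is compact because $f$ is continuous
and takes only the values $0$ and $\infty$ on idempotents.

(2) On the compact set $\{f\geq1\}$ we have $g\geq1/N$ for some $N$. Now use
homogeneity.

(3) Let $r=g-f$ where $g$ is finite, and $r=\infty$ elsewhere. Then $r$ is
linear, and it is continuous on the open set $\{g<\infty\}$. It is continuous at
the remaining points because $r\geq(1-\theta)g$.
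\end{proof}

\subsection{A separation theorem}
We use the following classical result. The embedding is Lawson's
\cite[Theorem 5.3]{lawson}, and the existence of the base is Klee's theorem
\cite[Theorem II.2.6]{alfsen}.

\begin{theorem}[Lawson, Klee]\label{LK}
Let $D$ be a cancellative cone on which $\leq$ is an order. Suppose that $D$ has
a locally compact, locally convex Hausdorff topology for which addition and the
scalar multiplication $[0,\infty)\times D\to D$ are continuous. Then $D$ embeds,
as a topological cone, in a Hausdorff locally convex space $E$, and $D$ has a
compact base unless $D=\{0\}$.
\end{theorem}

Separating the base from $0$, we obtain a continuous linear functional $e$ on
$E$ such that $e\geq0$ on $D$ and all the sets $\{x\in D:e(x)\leq r\}$ are
compact. In particular $D$ is closed in $E$.

\begin{lemma}[{Cf.\ \cite[Section 2]{MR}}]\label{local}
Let $w$ be a compact idempotent. Then $\Omega=\{x\in C:\s(x)\leq w\}$ is open,
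and Theorem \ref{LK} applies to the cone $C_w=\{x\in C:\s(x)=w\}$, whose origin
is $w$.
\end{lemma}

\begin{proof}
The closed convex neighborhoods $U$ of $w$ form a neighborhood base. As $U$
shrinks, $v_U$ decreases, and its limit is $\leq w$ since the order is closed.
So $v_U\leq w$ for some $U$, and then $U\subseteq\Omega$. If $x\in\Omega$, then
$tx+w$ is interior to $U$ for some small $t$. For $y$ near $x$ we then have
$ty+w\in U$, and so $y\in\Omega$. Thus $\Omega$ is open.

It follows that $C_w=\Omega\cap(w+C)$ is locally compact. It is locally convex,
and it is cancellative by \eqref{cancelC}. Finally, let $x_\alpha\to x$ in $C_w$
and $t_\alpha\to0$. Any cluster point of $(t_\alpha x_\alpha)$ lies between $w$
and $tx$ for all $t>0$, so it equals $w$. This gives continuity at the scalar
$0$.
\end{proof}

\begin{theorem}\label{separation}
Suppose that $C$ satisfies {\rm (a)}. Let $K,L\subseteq C$ be disjoint closed
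convex sets, with $K$ nonempty and hereditary. Then there exists $h\in\A(C)$
such that $h<1$ on $K$ and $h>1$ on $L$.
\end{theorem}

\begin{proof}
Let $v=v_K$. For $x\in K$ we have $x+v=\lim_{t\to1}(tx+(1-t)v)\in K$. Since $K$
is hereditary, $K+v$ is disjoint from $L+C$. By (a) and the compactness of these
sets, there is a compact idempotent $w\geq v$ such that $K+w$ is still disjoint
from $L+C$.

Embed $C_w$ in $E$ as above. Then $K+w$ is a compact convex subset of $C_w$
containing the origin, and it misses the closed convex set $L'=(L+C)\cap C_w$.
By the Hahn--Banach theorem, there is a continuous linear functional $\ell$ on
$E$ with $\ell<1$ on $K+w$ and $\ell>1$ on $L'$. (Take $\ell=0$ if $L'$ is
empty.) Since $L'+C_w\subseteq L'$, we have $\ell\geq0$ on $C_w$. After adding
to $\ell$ a small multiple of $e$, we may assume that the sets
$B_r=\{x\in C_w:\ell(x)\leq r\}$ are compact. Define
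\[
h(x)=\begin{cases}\ell(x+w)&\text{if }x\in\Omega,\\
\infty&\text{otherwise.}\end{cases}
\]
This function is linear, since $x+y\in\Omega$ if and only if $x,y\in\Omega$. It
is continuous on the open set $\Omega$. It is continuous at the other points
because the sets $\{h\leq r\}=\{x:x+w\in B_r\}$ are closed. By construction
$h<1$ on $K$ and $h>1$ on $L$.
\end{proof}

\begin{corollary}\label{points}
The cone $C$ satisfies {\rm (a)} if and only if $\A(C)$ separates its points.
\end{corollary}

\begin{proof}
If (a) holds and $y\nleq x$, apply the theorem to $\dn x$ and $\{y\}$.
Conversely, suppose that $\A(C)$ separates points. Given $w\in\Idem(C)$, let
$w'=\inf\{w_f:f\in\A(C),\ f(w)=0\}\geq w$. Each $f\in\A(C)$ either vanishes at
both $w$ and $w'$ or is infinite at both. So $w=w'$ is an infimum of compact
idempotents.
\end{proof}

\section{Cones of traces and of monoid morphisms}\label{sec:traces}
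For an abelian monoid $M$, let $M^*=\Hom(M,[0,\infty])$, with the pointwise
operations and topology. The functor $M\mapsto M^*$ turns inductive limits into
projective limits. Both $(\Z_+^n)^*$ and $(\R_+^n)^*$ are $[0,\infty]^n$, since
additive maps on $\R_+^n$ are monotone and hence homogeneous.

A dimension group is a directed, unperforated ordered abelian group with the
Riesz refinement property. We quote two standard results:
\begin{itemize}
\item Every dimension group is an inductive limit of groups $(\Z^n,\Z^n_+)$
(\cite[Theorem 2.2]{EHS}).
\item The functor $T$ takes inductive limits of C*-algebras to projective limits
of topological cones (\cite[Section 3.3]{ERS}).
\end{itemize}
If $A$ is finite dimensional with $n$ simple summands, then evaluation on
minimal projections identifies $T(A)$ with $(\Z_+^n)^*$. Under this
identification a $*$-homomorphism induces the dual of its multiplicity matrix.

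\begin{lemma}\label{AF}
If $M$ is the limit of a sequence of monoids
$\Z_+^{n_1}\to\Z_+^{n_2}\to\cdots$, then $M^*\cong T(A)$ for a separable AF
C*-algebra $A$.
\end{lemma}

\begin{proof}
Choosing the matrix sizes successively large enough, realize the connecting maps
as the multiplicity matrices of (possibly non-unital) $*$-homomorphisms
$A_1\to A_2\to\cdots$ of finite dimensional C*-algebras. Then
$T(\varinjlim A_k)\cong\varprojlim(\Z_+^{n_k})^*\cong M^*$.
\end{proof}

\begin{proposition}\label{easy}
We have
{\rm (i)}$\Rightarrow${\rm (ii)}$\Leftrightarrow${\rm (iii)}$\Rightarrow${\rm (iv)}.
Moreover, {\rm (iv)} holds if $C$ is a projective limit of trace cones of AF
C*-algebras.
\end{proposition}

\begin{proof}
By the quoted results, each of (i) and (ii) implies (iii).

(iii)$\Rightarrow$(ii): A morphism
$\alpha\colon[0,\infty]^n\to[0,\infty]^m$ maps each basis vector $e_i$ to a
finite vector, because $t\alpha(e_i)\to0$ as $t\to0$. So $\alpha$ is dual to a
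unique positive linear map $\R^m\to\R^n$. These maps form an inductive system,
whose limit is a dimension group $G$ with $(G_+)^*\cong C$.

For the remaining assertions, consider two properties of a compact Hausdorff
cone: the continuous linear functions into $[0,\infty]$ separate points, and
$\{x:x+w=w\}$ is connected for every idempotent $w$. Both hold for
$[0,\infty]^n$. Both pass to projective limits, since a projective limit of
compact connected Hausdorff spaces is connected. So they hold under (iii), hence
for trace cones of AF algebras, and hence for projective limits of such trace
cones. By Corollary \ref{points}, they imply (iv).
\end{proof}

\section{Refinement, cancellation, and evaluations}\label{sec:functions}

\subsection{Refinement}
In this subsection $C$ satisfies (a), and $(f_i)_{i\in I}$ and $(g_j)_{j\in J}$
are finite families in $\A(C)$. The next proof is a duality argument of the
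max-flow min-cut kind.

\begin{lemma}\label{approx}
Suppose that $I$ and $J$ are nonempty and $\sum_if_i\leq\sum_jg_j$. For every
$\delta>0$ there exist $h_{ij},r_i\in\A(C)$ such that
\[
f_i=r_i+\sum_jh_{ij},\qquad r_i\leq\delta\sum_jh_{ij},\qquad
\sum_ih_{ij}\leq g_j .
\]
\end{lemma}

\begin{proof}
The finite power $C^{I\times J}$ is an extended Choquet cone satisfying (a).
Consider its closed convex subsets
\begin{align*}
K&=\dn\Big\{(x_i+z_j)_{i,j}:\sum_if_i(x_i)+\sum_jg_j(z_j)\leq1\Big\},\\
L&=\Big\{(y_i)_{i,j}:\sum_if_i(y_i)\geq1+\delta\Big\},
\end{align*}
where $x_i,y_i,z_j$ range over $C$. (So the matrices in $L$ have constant rows.)
These sets are disjoint. Indeed, suppose that $y_i\leq x_i+z_j$ for all $i,j$,
and let $z=\bigwedge_jz_j$. Then $y_i\leq x_i+z$ by distributivity, and so
\[
\sum_if_i(y_i)\leq\sum_if_i(x_i)+\sum_if_i(z)\leq\sum_if_i(x_i)+\sum_jg_j(z_j).
\]

Theorem \ref{separation} gives $h\in\A(C^{I\times J})$ and $0<\theta<1$ with
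$h\leq\theta$ on $K$ and $h>1$ on $L$. Let $h_{ij}\in\A(C)$ be the restriction
of $h$ to the $(i,j)$ coordinate, and put $s_i=\sum_jh_{ij}$. The matrix with
$x$ along row $i$ and $0$ elsewhere belongs to $K$ if $f_i(x)\leq1$, and to $L$
if $f_i(x)\geq1+\delta$. The matrix with $x$ along column $j$ and $0$ elsewhere
belongs to $K$ if $g_j(x)\leq1$. By homogeneity, these three facts give
\[
s_i\leq\theta f_i,\qquad f_i\leq(1+\delta)s_i,\qquad\sum_ih_{ij}\leq g_j.
\]
By the first inequality and Lemma \ref{basic} (3), $f_i=s_i+r_i$ with
$r_i\in\A(C)$. By the second, $r_i\leq\delta s_i$.
\end{proof}

A geometric series removes the remainders, as in the open mapping theorem.

\begin{theorem}\label{refinement}
If $\sum_if_i\lhd\sum_jg_j$, then there exist $h_{ij},h_j\in\A(C)$ such that
\[
f_i=\sum_jh_{ij}\quad(i\in I),\qquad g_j=h_j+\sum_ih_{ij}\quad(j\in J).
\]
\end{theorem}

\begin{proof}
This is trivial if $I$ or $J$ is empty. Otherwise, choose $\theta,\delta>0$ with
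$\sum_if_i\leq\sum_j\theta g_j$ and $\theta<1-\delta$. Lemma \ref{approx},
applied to this inequality, gives functions $h^0_{ij}$ and $r_i^0$. Given
$h^k_{ij}$ and $r^k_i$, apply the lemma for each fixed $i$ to
$r_i^k\leq\sum_j\delta h_{ij}^k$. This gives
\[
r_i^k=r_i^{k+1}+\sum_jh_{ij}^{k+1},\qquad
r_i^{k+1}\leq\delta\sum_jh^{k+1}_{ij},\qquad h_{ij}^{k+1}\leq\delta h_{ij}^k .
\]
Let $h_{ij}=\sum_{k\geq0}h_{ij}^k$. This function is linear, and
$h^0_{ij}\leq h_{ij}\leq(1-\delta)^{-1}h^0_{ij}$. It is continuous on
$\{h^0_{ij}<\infty\}$ by locally uniform convergence, and elsewhere by the lower
bound.

Where $\sum_jh^0_{ij}$ is finite we have $r_i^k\to0$, so $f_i=\sum_jh_{ij}$
there. At all other points both sides are infinite. Finally,
$\sum_ih_{ij}\leq\theta(1-\delta)^{-1}g_j$, so Lemma \ref{basic} (3) provides
$h_j$.
\end{proof}

\subsection{Cancellation}

\begin{lemma}[{Cf.\ \cite[Theorem 5.4]{MR}}]\label{cancel}
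Suppose that $C$ satisfies {\rm (b)}. If $f,g,h\in\A(C)$ and $f+h\lhd g+h$, then
$f\lhd g$.
\end{lemma}

\begin{proof}
Say $f+h\leq\theta(g+h)$. On the zero set $\dn w_g$ of $g$ we have
$h\leq\theta h$, so $h$ takes only the values $0$ and $\infty$ there. This set
is connected and contains $0$, so $h$ vanishes on it. By Lemma \ref{basic} (2),
$h$ is finite wherever $g$ is. Subtracting $h$ at those points gives
$f\leq\theta g$.
\end{proof}

\subsection{Point evaluations}

\begin{lemma}\label{evaluation}
Let $M$ be an abelian monoid, $\phi\colon M\to\A(C)$ a monoid morphism, and
$\lambda\in M^*$. Suppose that $\lambda(a)\leq\lambda(b)$ whenever
$\phi(a)\lhd\phi(b)$. Then there exists $x\in C$ such that
$\lambda(a)=\phi(a)(x)$ for all $a\in M$.
\end{lemma}

\begin{proof}
By the compactness of $C$, it suffices to treat finitely many elements
$a_1,\dots,a_n$. Put $f_i=\phi(a_i)$, $S=\{i:\lambda(a_i)<\infty\}$, and
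$g=\sum_{i\in S}f_i$. The set
\[
D=\{(f_i(x))_{i\in S}:x\in C\}\cap\R^S
\]
is a closed convex cone in $\R^S_+$. We claim that it contains
$z=(\lambda(a_i))_{i\in S}$.

If not, there is $c\in\R^S$ with $c\cdot y\leq0<c\cdot z$ for all $y\in D$.
Lower each $c_i$ slightly to a rational number and multiply by a suitable large
integer. We then have $c\in\Z^S$, $c\cdot z>0$, and $c\cdot y\leq-\sum_iy_i$ on
$D$. Write $c_i=p_i-q_i$ with integers $p_i,q_i\geq1$, and let
$a=\sum_{i\in S}p_ia_i$ and $b=\sum_{i\in S}q_ia_i$. Then
$\phi(a)+g\leq\phi(b)$ wherever $g$ is finite, and also elsewhere, since there
$\phi(b)=\infty$. As $\phi(a)$ is at most a multiple of $g$, we get
$\phi(a)\lhd\phi(b)$. But $\lambda(a)-\lambda(b)=c\cdot z>0$, a contradiction.

So there is $x\in C$ with $f_i(x)=\lambda(a_i)$ for $i\in S$. For these $i$ we
have $f_i(w_g)=0$. For $i\notin S$ we have $f_i(w_g)=\infty$, since otherwise
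Lemma \ref{basic} (2) would give $f_i\lhd Ng$ for some $N$, forcing
$\lambda(a_i)<\infty$. Hence $f_i(x+w_g)=\lambda(a_i)$ for all $i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The triangle lemma}

\begin{lemma}\label{triangle}
Suppose that $C$ satisfies {\rm (iv)}. Let $\phi\colon\Z_+^n\to\A(C)$ be a
monoid morphism, and let $a,b\in\Z_+^n$ satisfy $\phi(a)\lhd\phi(b)$. Then there
exist monoid morphisms
\[
\Z_+^n\stackrel{Q}{\longrightarrow}\Z_+^N\stackrel{\psi}{\longrightarrow}\A(C)
\]
such that $\psi Q=\phi$ and $Qa\leq Qb$.
\end{lemma}

\begin{proof}
By Lemma \ref{cancel}, we may subtract $a\wedge b$ from both vectors. So assume
that $a$ and $b$ have disjoint supports $I$ and $J$. Let $d$ be the product of
their nonzero entries. By Theorem \ref{refinement}, there are
$h_{ij},h_j\in\A(C)$ with
\[
a_i\phi(e_i)=d\sum_{j\in J}h_{ij}\quad(i\in I),\qquad
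b_j\phi(e_j)=d\Big(h_j+\sum_{i\in I}h_{ij}\Big)\quad(j\in J).
\]
Put $h_k=\phi(e_k)$ for $k\notin I\cup J$. Let $\Z_+^N$ have a basis labelled
$E_{ij},E_j,E_k$, and let $\psi$ send these to $h_{ij},h_j,h_k$. Define
\[
Qe_i=\frac d{a_i}\sum_{j\in J}E_{ij},\qquad
Qe_j=\frac d{b_j}\Big(E_j+\sum_{i\in I}E_{ij}\Big),\qquad Qe_k=E_k.
\]
Then $\psi Q=\phi$ and $Qb=Qa+d\sum_{j\in J}E_j$.
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{limit}
Suppose that $C$ satisfies {\rm (iv)}, and let $u_1,u_2,\ldots\in\A(C)$. There
exist a sequence $\Z_+^{n_1}\to\Z_+^{n_2}\to\cdots$, with limit $M$, and a
monoid morphism $\phi\colon M\to\A(C)$ whose range contains every $u_k$, such
that the morphism
\[
\phi^*\colon C\to M^*,\qquad\phi^*(x)(a)=\phi(a)(x),
\]
is surjective.
\end{theorem}

\begin{proof}
Fix a surjection $k\mapsto(i_k,j_k)$ from $\N$ onto $\N^2$ with $i_k\leq k$. We
construct monoids $M_k=\Z_+^{n_k}$, maps $M_k\to M_{k+1}$, and compatible
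morphisms $\phi_k\colon M_k\to\A(C)$, starting from $M_1=\Z_+$ and $\phi_1=0$.
As soon as $M_k$ is defined, we enumerate $M_k\times M_k$.

At step $k$, let $(a,b)$ be the image in $M_k$ of the $j_k$th pair of $M_{i_k}$.
If $\phi_k(a)\lhd\phi_k(b)$, factor $\phi_k=\psi Q$ through $\Z_+^N$ by Lemma
\ref{triangle}. Otherwise take $Q=\mathrm{id}$ and $\psi=\phi_k$. Let
$M_{k+1}=\Z_+^N\oplus\Z_+$, with connecting map $(Q,0)$, and let $\phi_{k+1}$
extend $\psi$ by sending the new generator to $u_k$.

Let $\phi\colon M\to\A(C)$ be the limit map. Every pair is treated at some step,
so for $a,b\in M$ the relation $\phi(a)\lhd\phi(b)$ implies that $b\in a+M$.
Thus Lemma \ref{evaluation} applies to every $\lambda\in M^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1), and the ``if'' direction of part (3), are Proposition \ref{easy}.
Assume now that $C$ satisfies (iv). By Corollary \ref{points}, the open sets
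$\{(x,y):f(x)\neq f(y)\}$, for $f\in\A(C)$, cover the complement of the diagonal
in $C\times C$.

(2) If $C$ is metrizable, this cover has a countable subcover. So some sequence
$(u_k)$ in $\A(C)$ separates points. For this sequence the map $\phi^*$ of
Theorem \ref{limit} is a continuous linear bijection of compact Hausdorff cones.
Hence
\[
C\cong M^*\cong\varprojlim\,[0,\infty]^{n_k}.
\]
Here $M$ is the positive cone of the countable dimension group
$\varinjlim\Z^{n_k}$, and $M^*$ is the trace cone of a separable AF C*-algebra
by Lemma \ref{AF}.

(3) In general, consider the countable sets $B=\phi(M)\subseteq\A(C)$ that arise
from Theorem \ref{limit}. Every countable subset of $\A(C)$ is contained in one
of them, so they form a directed family with union $\A(C)$. Let $C_B$ be the
image of the evaluation map $C\to[0,\infty]^B$. Composition with $\phi$
identifies $C_B$ with $M^*$, the trace cone of a separable AF C*-algebra. The
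map $C\to\varprojlim_BC_B$ is injective because $\A(C)$ separates points, and it
is surjective by compactness.
\end{proof}

\section{Non-metrizable cones}\label{sec:counter}
In this section we prove Theorem \ref{counter}. We regard each element $a$ of a
monoid $M$ as the function $\lambda\mapsto\lambda(a)$ on $M^*$.

\begin{lemma}\label{lattice}
Let $P$ be the positive cone of an ordered abelian group. Suppose that whenever
$p_1+p_2=q_1+q_2$ in $P$ and $n\in\N$, there exist $r_{ij}\in P$ with
\[
r_{1j}+r_{2j}=q_j,\qquad(n-1)p_i\leq n(r_{i1}+r_{i2})\leq(n+1)p_i
\qquad(i,j=1,2).
\]
Then $P^*$ is an extended Choquet cone satisfying {\rm (a)}.
\end{lemma}

\begin{proof}
The topological requirements hold because $P^*$ is a closed subcone of
$[0,\infty]^P$. If $\lambda\leq\mu$ pointwise, then the function equal to
$\mu-\lambda$ where $\mu$ is finite, and to $\infty$ elsewhere, is additive. So
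the order of $P^*$ is the pointwise order.

For the lattice operations we use the Riesz--Kantorovich formulas. Given
$\lambda,\mu\in P^*$, let
\[
R(p)=\{\lambda(p_1)+\mu(p_2):p_1,p_2\in P,\ p_1+p_2=p\}.
\]
Clearly $R(q_1)+R(q_2)\subseteq R(q_1+q_2)$. Conversely, if
$\rho=\lambda(p_1)+\mu(p_2)$ with $p_1+p_2=q_1+q_2$, then
$\sum_j(\lambda(r_{1j})+\mu(r_{2j}))$ belongs to $R(q_1)+R(q_2)$ and lies
between $(1-\frac1n)\rho$ and $(1+\frac1n)\rho$. Hence $\inf R(p)$ and
$\sup R(p)$ are additive in $p$, and so they define $\lambda\wedge\mu$ and
$\lambda\vee\mu$. Adding $\nu\in P^*$ to both $\lambda$ and $\mu$ translates
$R(p)$ by $\nu(p)$, which gives distributivity. Finally, (a) holds by Corollary
\ref{points}.
\end{proof}

\begin{lemma}\label{zeros}
Suppose that $M^*$ is an extended Choquet cone. Then every $F\in\A(M^*)$ has the
same zero set as some $a\in M$.
\end{lemma}

\begin{proof}
The idempotent $w_F$ takes only the values $0$ and $\infty$. If
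$F(\lambda)\geq1$, then $\lambda+w_F\neq w_F$, so $\lambda(a)>0$ for some
$a\in M$ with $w_F(a)=0$. As $\{F\geq1\}$ is compact, a finite sum $a$ of such
elements works for all these $\lambda$. By homogeneity, $\lambda(a)=0$ implies
$F(\lambda)=0$. The converse holds because $w_F(a)=0$.
\end{proof}

\subsection{A cone satisfying (iv)}
The idea is to arrange that a dimension group representing the cone would give
more than $2^{\aleph_0}$ distinct real functions on a countable set.

Fix a well-ordering $\prec$ of $\R$. Let $D=\Q[X]$, a countable set, and for
$\alpha\in\R$ define $e_\alpha\colon D\to(0,\infty)$ by
$e_\alpha(d)=\exp(d(\alpha))$. The values of a rational polynomial at finitely
many points can be prescribed up to any error. Hence the sets
\[
\{d\in D:e_\beta(d)\leq\delta e_\alpha(d)\},\qquad\alpha\prec\beta,\quad\delta>0,
\]
generate a proper filter on $D$. The phrase ``for almost all $d$'' refers to
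this filter. For $f,g\in\R_+^D$, write $f\sim g$ if for every $\delta>0$ we have
$|f(d)-g(d)|\leq\delta g(d)$ for almost all $d$. This is an equivalence
relation, compatible with sums and positive scalars.

Order $W=\R^\R$ lexicographically with respect to $\prec$, making it a totally
ordered vector space. Let $\one\in W$ be the constant function $1$. The interval
$L=[0,\one)$ contains every other $\{0,1\}$-valued function, so
$|L|>2^{\aleph_0}$. Let $H$ be the vector lattice of real functions on $L$
spanned by the indicators $\chi_{[s,t)}$, for $0\leq s<t\leq\one$. As for
ordinary step functions, the rule $\int\chi_{[s,t)}=t-s$ defines a linear map
$\int\colon H\to W$, and $\int h>0$ for every nonzero $h\in H_+$.

For such an $h$, let $\alpha$ be the $\prec$-first coordinate at which $\int h$
is nonzero, let $c>0$ be its value there, and put $m(h)=ce_\alpha$. Put also
$m(0)=0$. By the choice of the filter, $m(h+h')\sim m(h)+m(h')$. Therefore
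\[
P=\{(f,h)\in\R_+^D\times H_+:f\sim m(h)\}
\]
is a pointed convex cone in the vector space $\R^D\times H$.

\begin{proposition}\label{Piv}
$P^*$ is an extended Choquet cone satisfying {\rm (iv)}.
\end{proposition}

\begin{proof}
We first verify the hypothesis of Lemma \ref{lattice}. Let $n\in\N$, and let
$p_i=(f_i,h_i)$ and $q_j=(g_j,k_j)$ in $P$ satisfy $p_1+p_2=q_1+q_2$. Choose
$h_{ij}\in H_+$ with row sums $h_i$ and column sums $k_j$, and set
\[
f_{ij}=g_j\,\frac{m(h_{ij})}{m(h_{1j})+m(h_{2j})},
\]
where $0/0=0$. Then $f_{ij}\sim m(h_{ij})$, so $f_{i1}+f_{i2}\sim f_i$. Thus the
relations
\[
f_{1j}+f_{2j}=g_j,\qquad|f_{i1}+f_{i2}-f_i|\leq f_i/n
\]
hold at almost all $d$. At each remaining $d$, replace the four numbers
$f_{ij}(d)$ by an exact refinement of $f_1(d)+f_2(d)=g_1(d)+g_2(d)$ in $\R_+$.
The relations now hold everywhere, and $r_{ij}=(f_{ij},h_{ij})$ belongs to $P$.
We have $n(r_{i1}+r_{i2}-p_i)=(\eta_i,0)$, where $|\eta_i|\leq f_i$ and
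$f_i\pm\eta_i\sim f_i$. So $p_i\pm(\eta_i,0)\in P$, which gives the two required
inequalities.

It remains to prove (b). Let $w\in\Idem(P^*)$. Then $\dn w$ is the projective
limit of the compact spaces $\{\lambda\in P_0^*:\lambda\leq w|_{P_0}\}$, where
$P_0$ runs through the finitely generated convex subcones of $P$. It suffices to
show that these spaces are connected. The zero set of $w|_{P_0}$ is a face of
the polyhedral cone $P_0$, so it is the zero set of a linear map
$\tau\colon P_0\to[0,\infty)$. As $t$ goes from $0$ to $\infty$, the path
$\lambda+t\tau$ joins any $\lambda\leq w|_{P_0}$ to $w|_{P_0}$ within this
space.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Together with Proposition \ref{Piv}, the next result proves the first assertion
of the theorem.

\begin{proposition}
$P^*$ does not satisfy {\rm (ii)}.
\end{proposition}

\begin{proof}
For $d\in D$ and $r\in L$, define $x_d,y_r\in P^*$ by $x_d(f,h)=f(d)$ and
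$y_r(f,h)=h(r)$. Every $F\in\A(P^*)$ has the following properties:
\begin{enumerate}[\rm (P1)]
\item $F(x_d)<\infty$ for all $d$.
\item If $F(y_r)=0$ for all $r$, then $F(x_d)=0$ for almost all $d$.
\item If $F(y_r)>0$ for some $r$, then $F(x_d)>0$ for almost all $d$.
\end{enumerate}
Indeed, these hold for $F\in P$ by the definition of $P$. A general $F$ lies
between two positive multiples of an element of $P$, by Lemmas \ref{zeros} and
\ref{basic} (2).

Suppose that $P^*\cong(G_+)^*$ for a dimension group $G$. Then the elements of
$G_+$ also define functions in $\A(P^*)$, additively. Let
$p=(m(\chi_L),\chi_L)\in P$. For $0<s<\one$, split $m(\chi_L)$ in proportion to
$m(\chi_{[0,s)})$ and $m(\chi_{[s,\one)})$. This gives $p=p_s+p_s'$ in $P$,
where $p_s$ and $p'_s$ have second coordinates $\chi_{[0,s)}$ and
$\chi_{[s,\one)}$. By Lemma \ref{zeros}, choose $u,a_s,a_s'\in G_+$ with the
same zero sets as $p,p_s,p_s'$, respectively.

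The function $u$ vanishes wherever $a_s+a_s'$ does. In particular it vanishes at
the element of $(G_+)^*$ that is $0$ below the multiples of $a_s+a_s'$ and
$\infty$ elsewhere. So $u\leq Na_s+Na_s'$ in $G$ for some $N$. By Riesz
decomposition, $u=g_s+g_s'$ with $0\leq g_s\leq Na_s$ and
$0\leq g_s'\leq Na_s'$. Thus
\[
g_s(y_r)=0\ \text{ for }r\geq s,\qquad g_s'(y_r)=0\ \text{ for }r<s.
\]

Let $0<s<t<\one$. Refining $g_s+g_s'=g_t+g_t'$, we find $b,b',c\in G_+$ with
\[
g_s=c+b,\qquad g_t=c+b',\qquad b\leq g_t'.
\]
Since $b\leq g_s$ and $b\leq g_t'$, the function $b$ vanishes at every $y_r$.
Since $c(y_s)=0$ and $g'_t(y_s)=0$, we have $b'(y_s)=u(y_s)>0$. By (P1)--(P3),
\[
g_s(x_d)=c(x_d)<c(x_d)+b'(x_d)=g_t(x_d)\quad\text{for almost all }d.
\]
So $s\mapsto(g_s(x_d))_{d\in D}$ is an injection of $L\setminus\{0\}$ into
$\R^D$. This is impossible, since $|L|>2^{\aleph_0}=|\R^D|$.
\end{proof}

For the second assertion we quote Wehrung. The maximal semilattice quotient of a
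monoid is its semilattice of singly generated hereditary submonoids. There is a
dimension group $G$ with order unit, in fact a vector space of cardinality
$\aleph_2$, such that the maximal semilattice quotient $S$ of $G_+$ is not
isomorphic to the semilattice of finitely generated two-sided ideals of any
unital von Neumann regular ring. The group and its semilattice are constructed
in \cite{Wnonmeas} (see Theorem 2.15 there), and the stated property is
\cite[Corollary 4.5]{Wurp}.

\begin{proposition}
For this group $G$, the cone $(G_+)^*$ is an extended Choquet cone that
satisfies {\rm (ii)} but not {\rm (i)}.
\end{proposition}

\begin{proof}
It is an extended Choquet cone by Lemma \ref{lattice}. Taking zero sets
identifies its idempotents, in the opposite order, with the hereditary
submonoids of $G_+$. So its compact idempotents form a copy of $S$.

Suppose that $(G_+)^*\cong T(A)$, where $A$ is the closure of a directed union
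$R=\bigcup_iA_i$ of finite dimensional C*-algebras. The ring $R$ is regular.
Since $T(A)=\varprojlim T(A_i)$, the idempotents of $T(A)$ correspond to
compatible families of ideals of the $A_i$, that is, to ideals of $R$. So $S$ is
the semilattice of finitely generated ideals of $R$. As $S$ has a largest
element, $R$ is generated as an ideal by the unit $e$ of some $A_i$. Then $eRe$
is a unital regular ring with the same ideal lattice as $R$, contrary to the
choice of $G$.
\end{proof}

\end{document}
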